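# The Adler–Bardeen theorem on curved spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a four-dimensional gauge theory whose one-loop anomaly cancels has no gauge anomaly at any order, in locally covariant perturbation theory on globally hyperbolic spacetimes. The gauge group may have abelian factors, the fermions may be chiral, and the interaction need not be renormalizable. This covers the Standard Model and its effective-field-theory extensions.

## 1. The problem

Hollands [H] constructed perturbative pure Yang–Mills theory on globally hyperbolic spacetimes. At each order in $\hbar$, gauge invariance is obstructed by a local BRST cohomology class, which he excluded by parity.

That argument does not cover chiral fermions or abelian factors. At every loop order, the candidate obstructions then include the Adler–Bardeen class, the mixed class $\int c\,\mathrm{tr}(R\wedge R)$, and the classes $\int c\,I$, where $c$ is an abelian ghost and $I$ is gauge invariant. The source paper [TZ] only assumes that such theories are anomaly free. We prove it under the usual trace conditions.

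**Best previous results.**

- *Around flat space*, higher-loop anomalies are excluded by the Adler–Bardeen theorem [AB, BBBC, PS, L]. Anselmi [An] treats nonrenormalizable theories, including gravity expanded around the flat metric. There are nonperturbative results for some lattice models [GMP]. These proofs use a vacuum and momentum space, which a general spacetime lacks.
- *On curved Lorentzian spacetimes*, the anomaly of free chiral fermions is known [Z2, BS]. The general BV framework [FR, F, BDFR] describes the obstructions but does not show that they vanish for chiral gauge theories.

I know of no all-orders result for interacting chiral gauge theories in the curved setting. This account of the literature is from memory.

**Method.** Like [TZ], we treat an arbitrary split into background and remainder as an identity for the anomaly. A background variation, minus the compensating variation, passes through the anomaly maps. Moreover, a local background variation of an anomaly is a pointwise field, so it is controlled by a much simpler cohomology.

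Our split is a different one: we write the loop-counting parameter as $\hbar e^{2u(x)}$. Under a constant shift of $u$, the antifield-free $\ell$-loop anomaly has weight $2(\ell-1)$. For $\ell\ne1$ it is therefore itself a background variation, and we show that this makes it trivial.

Local couplings were used for the flat-space theorem by Kraus [K]. We also use the Cartan model of equivariant cohomology (compare [BCQZ]) and the Bardeen–Zumino current [BZ].

## 2. Setting and theorem

### 2.1 The classical theory

Spacetimes are four-dimensional, globally hyperbolic and spin. Let $G$ be compact and connected, with an invariant inner product on $\mathfrak g$. The gauge bundle is trivial. Real scalars $\phi$ lie in an orthogonal representation $(\rho_s,V_s)$, and left-handed Weyl fermions $\psi$ in a unitary representation $(\rho_f,V_f)$.

| field $\Phi$ | $A$ | $\phi$ | $\psi,\bar\psi$ | $c$ | $\bar c$ | $B$ |
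|---|---|---|---|---|---|---|
| dimension $d$ | 1 | 1 | 3/2 | 0 | 2 | 2 |
| ghost number $g$ | 0 | 0 | 0 | 1 | −1 | 0 |

The antifield $\Phi^*$ has dimension $4-d$ and ghost number $-1-g$. Derivatives have dimension 1 and the Riemann tensor has dimension 2. A *density* is a Lorentz-invariant polynomial in covariant derivatives of the fields, antifields and Riemann tensor. It is the same expression on every spacetime.

Fix an integer $\nu\ge0$ and a formal parameter $v$. The Lagrangian is
$$L=L_0+\sum_{k\ge1}v^kL_k,\qquad L_0=-\tfrac14|F_A|^2-\tfrac12|D\phi|^2+\mathrm{Re}(i\bar\psi\bar\sigma^\mu D_\mu\psi).$$
Here $L_k$ is any gauge-invariant density of dimension at most $4+k\nu$. Masses, Yukawa couplings, the scalar potential and curvature couplings belong to the $L_k$. The renormalizable case is $\nu=0$.

Let $S_{BV}$ be the functional, linear in antifields, whose antibracket generates
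$$A\mapsto Dc,\quad c\mapsto-\tfrac12[c,c],\quad \varphi\mapsto-\rho(c)\varphi,\quad \bar c\mapsto B,\quad B\mapsto0,$$
where $\varphi$ is any matter field. Gauge fixing is the bracket-preserving linear substitution $\mathcal G$ generated by $\Psi=\int\langle\bar c,\nabla^\mu A_\mu+\frac12B\rangle$.

Put $S=\mathcal G(\int L+S_{BV})$. Let $S_0$ be its quadratic part at $v=0$, and let $s_0=(S_0,\cdot)$. Odd arguments are handled with auxiliary Grassmann parameters.

### 2.2 Quoted results

We use the standard renormalized perturbation theory of $S_0$ [HW, H, Z1, Z2, F]. For (A3), see also [TZ, Appendix A].

**Time-ordered products.** The free algebra consists of polynomial functionals with compactly supported distributional kernels satisfying a wave front set condition. Smooth kernels are sequentially dense, the product $\star$ is separately sequentially continuous, and $s_0$ is a derivation.

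The time-ordered products $T_n$ are graded symmetric multilinear maps on compactly supported local functionals. They factorize causally, do not enlarge supports, and satisfy $T_1=\mathrm{id}+O(\hbar)$.

Antifields are external, and the field equation axiom holds. Thus, if $m$ is linear in $\Phi$, with coefficients that may contain antifields, then
$$T(m\otimes F_1\otimes\dots\otimes F_n)=\hat m\,T(F_1\otimes\dots\otimes F_n),\qquad \hat mY=m\star Y+i\hbar\,\partial_{\Delta m'}Y. \tag{1}$$
Here $\Delta m'$ is the smooth configuration obtained by applying a Green operator to $\delta m/\delta\Phi$.

**Anomalous Ward identity.** Write $T_F(H)=T(H\otimes e_\otimes^{iF/\hbar})$. There are unique multilinear maps $\mathcal A_n$, $n\ge1$, such that
$$s_0T(e_\otimes^{iF/\hbar})=\tfrac i\hbar T_F(\mathcal Q(F)),\qquad \mathcal Q(F)=s_0F+\tfrac12(F,F)+\mathcal A(e_\otimes^F). \tag{2}$$
They satisfy the consistency condition
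$$q_F\mathcal Q(F)=0,\qquad q_FH:=(S_0+F,H)+\mathcal A(H\otimes e_\otimes^F), \tag{3}$$
and have the following properties.

- **(A1)** Let $F_i=\int f_iO_i$, with $O_i$ a monomial of dimension $d_i$ and $f_i$ a test section. Then $\mathcal A_n(F_1,\dots,F_n)$ is the integral of a density that is also linear in a finite jet of each $f_i$. It has dimension at most 4 when $f_i$ is given dimension $4-d_i$. It vanishes if the supports of the $F_i$ have no common point.
- **(A2)** $\mathcal A_n$ is $O(\hbar)$ and raises ghost number by one. Let $\mathrm{Deg}$ count fields and antifields once and $\hbar$ twice. Then $\mathrm{Deg}-2$ is additive under $\mathcal A_n$.
- **(A3)** Derivatives with respect to fields and antifields act on $\mathcal A_n$ by the Leibniz rule. Also, $\mathcal A_n$ vanishes if an argument has degree at most one in fields and antifields together.

The compact group $K=O(\mathfrak g)\times O(V_s)\times U(V_f)$ preserves $S_0$, and $G$ acts through it. We choose $T$ to be $K$-equivariant. This is possible by averaging, since at each inductive step the admissible $T_n$ form a $K$-stable affine space. The $\mathcal A_n$ are then equivariant too.

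### 2.3 Removing cutoffs

The *variables* are the fields, the antifields, and the background functions introduced in Section 4. From now on, a *local functional* without a cutoff is a density modulo densities all of whose Euler derivatives with respect to the variables vanish.

The bracket and the $\mathcal A_n$ act on these classes: insert cutoffs, and set them equal to one in the resulting density.

To see that this is well defined, call a functional *inert* on an open set $O$ if variations compactly supported in $O$ do not change it. If $Z$ is inert on $O$, so is $\mathcal A_n(Z,F_2,\dots,F_n)$. Indeed, a variation acts by the Leibniz rule. On $Z$ it gives zero, and on any other argument it gives a functional supported away from $Z$. The same holds for the bracket. This argument also shows that (3) holds for the classes.

### 2.4 The result

Gauge invariance of the quantum theory is the quantum master equation $\mathcal Q(V)=0$ [FR], for an interaction
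$$V=S-S_0+\sum_{\ell\ge1,\;k\ge0}\hbar^\ell v^kV_{\ell,k}.$$
The finite counterterms $V_{\ell,k}$ are required to be $G$-invariant local functionals of ghost number zero and dimension at most $4+k\nu$. In particular, they are the same on every spacetime.

**Theorem.** *Consider the following statements.*

*(a) $\mathrm{tr}\,\rho_f(X)=0$ and $\mathrm{tr}\,\rho_f(X)^3=0$ for all $X\in\mathfrak g$.*

*(b) At $v=0$, the quantum master equation can be solved modulo $\hbar^2$.*

*(c) For every choice of the $L_k$, it can be solved to all orders in $\hbar$ and $v$.*

*Then (a) implies (b), and (b) is equivalent to (c).*

The Standard Model satisfies (a). Each generation, together with a singlet, is the restriction of the $\mathbf{16}$ of $\mathfrak{so}(10)$, and $\mathfrak{so}(10)$ has no invariant polynomials of degree 1 or 3.

## 3. Rigid rotations

For $X\in\mathfrak g$, let $\mu_X$ be the local functional, bilinear in $\Phi$ and $\Phi^*$, with $(\mu_X,\Phi)=-\rho(X)\Phi$ for every field. The next lemma is an off-shell form of charge conservation (compare [DF]). The device of testing on linear functionals is from [TZ].

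**Lemma 1.** *As local functionals, $\mathcal A_{n+1}(\mu_X,F_1,\dots,F_n)=0$ for all $n\ge0$.*

*Proof.* Let $F$ be supported in a relatively compact open set $U$. Choose a cutoff $\chi$ equal to one near $J^+(\bar U)\cap J^-(\bar U)$. Let $m$ be $\mu_X$ cut off by $\chi$ and multiplied by an odd constant.

Since $S_0$ is invariant, $s_0m$ is supported in $\operatorname{supp}d\chi$. A partition of unity gives $s_0m=j_++j_-$, with $j_\pm$ supported outside $J^\mp(\bar U)$. Also $(F,m)=rF$, where $r$ generates a rigid rotation and so commutes with $T$.

Put $Y=T(e_\otimes^{iF/\hbar})$. Differentiate (2) in the direction $m$, and use (1) and causal factorization:
$$T_F\big(\mathcal A(m\otimes e_\otimes^F)\big)=[s_0,\hat m]Y-T_1(j_+)\star Y-Y\star T_1(j_-)-\tfrac\hbar i\,rY=:NY.$$
The operator $N$ does not depend on $F$.

By (A3), $\mathcal A_1(m)$ is a constant, and $NY=\mathcal A_1(m)Y$ when $F$ is linear. Hence $N-\mathcal A_1(m)$ annihilates all polynomials in linear functionals supported in $U$.

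The operator $N$ is built from $\star$-multiplications and derivatives along continuous linear vector fields on the smooth configurations. So the value of $NY$ at a fixed configuration is sequentially continuous in $Y$. By density, $N=\mathcal A_1(m)$ on every element supported in $U$.

Thus $T_F\big(\mathcal A(m\otimes e^F_\otimes)-\mathcal A_1(m)\big)=0$ for all $F$ supported in $U$. The map $T_F$ is injective on formal series, because its leading term is the identity. Polarization proves the claim for $n\ge1$. For $n=0$, the constant $\mathcal A_1(m)$ depends on no variable, so its class is zero. ∎

## 4. The background identity

We enlarge the theory in three ways.

- Introduce a background function $u(x)$ of dimension 0.
- Promote $v$ to a background function of dimension $-\nu$.
- Introduce a constant even parameter $t\in\mathfrak g$ of dimension 0 and ghost number 2, transforming in the adjoint representation.

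Densities are now finite sums of terms $e^{wu}P$, where $w\in\mathbb Z$ and $P$ is also polynomial in $t$ and in the jets of $u$ and $v$. We call $w$ the *exponent*.

Define $S^t_{BV}$ like $S_{BV}$, but with
$$c\mapsto t-\tfrac12[c,c],\qquad B\mapsto-[t,\bar c].$$
The square of the modified transformation is $-\rho(t)$ on every field. Therefore
$$\mathbf S=\int e^{-2u}L_0+S_{BV}^t\qquad\text{satisfies}\qquad\tfrac12(\mathbf S,\mathbf S)=\mu_t .$$
Since $[t,t]=0$, the operator $s=(\mathbf S,\cdot)$ squares to zero on $G$-invariant functionals.

Let $\mathcal B_{\ell,k}$ consist of the $G$-invariant local functionals of dimension at most 4 and degree $k$ in $v$, in which every term with $n^*$ antifields has exponent
$$w=2(\ell-1+n^*). \tag{4}$$
A superscript denotes ghost number. The operator $s$ preserves $\mathcal B_{\ell,k}$, because each of its terms either preserves $n^*$ and $w$, or lowers them by 1 and 2 respectively.

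Consider actions
$$W=\mathbf S+\sum_{\ell+k\ge1}\hbar^\ell W_{\ell,k},\qquad W_{\ell,k}\in\mathcal B^0_{\ell,k},\qquad W_{0,k}=\int e^{-2u}v^kL_k .$$
Let $\mathcal R$ be the substitution $\Phi\mapsto e^u\Phi$, $\Phi^*\mapsto e^{-u}\Phi^*$, and put $\mathcal C=\mathcal G\mathcal R$. The map $\mathcal C$ preserves the bracket and fixes $\mu_t$. Define the interaction and its *defect* by
$$V_W=\mathcal CW-S_0,\qquad \mathsf D(W)=\mathcal C^{-1}\mathcal Q(V_W)-\mu_t .$$
The backgrounds enter only through $V_W$, so no new time-ordered products are needed.

**Lemma 2.** *We have $\mathsf D(W)=\sum_{\ell\ge1,k\ge0}\hbar^\ell a_{\ell,k}$ with $a_{\ell,k}\in\mathcal B^1_{\ell,k}$.*

*Suppose all terms of total order $\ell+k<n$ vanish, and let $\ell+k=n$ with $\ell\geq1$. Then $sa_{\ell,k}=0$. Adding $\hbar^\ell b$ to $W$, with $b\in\mathcal B^0_{\ell,k}$, changes the defect by $\hbar^\ell sb$ plus terms of higher total order.*

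*Proof. Finiteness.* Fix $\ell$, $k$ and the ghost number. By (A1), the number of factors of positive dimension in an output term is bounded. These include the derivatives of $u$ and all factors of negative ghost number. Hence the number of factors $c$ and $t$ is bounded too.

Vertices of degree at most one drop out by (A3). Every other vertex of $V_W$ contains $\hbar$, $v$, $t$ or a derivative of $u$, or has $\mathrm{Deg}>2$. By (A1) and (A2), only finitely many $\mathcal A_n$ contribute.

*The background identity.* Let $\partial_u$ be the derivative along constant shifts of $u$, and put
$$\mathcal D=\partial_u-(\mathrm{Deg}-2).$$
Multilinearity and (A2) give
$$\mathcal D\,\mathcal A_n(F_1,\dots,F_n)=\sum_i\mathcal A_n(F_1,\dots,\mathcal DF_i,\dots,F_n), \tag{5}$$
and the bracket obeys the same rule. This is our analogue of the identity in [TZ] for the background dependence of the anomaly.

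Call a term *balanced* if a power of $\mathcal D$ annihilates it, that is, if $w=\mathrm{Deg}-2$. The map $\mathcal G$ preserves $w$ and $\mathrm{Deg}$. On a term with $n'$ fields and $n^*$ antifields, $\mathcal R$ adds $n'-n^*$ to $w$. So (4) holds for $F$ exactly when $\hbar^\ell\mathcal CF$ is balanced.

Thus $V_W$ is balanced, and by (5) so is $\mathcal Q(V_W)$. This proves (4) for the defect. Its dimension, ghost number and invariance follow from (A1), (A2) and equivariance. Its classical part vanishes because every $L_k$ is gauge invariant.

*Closedness.* Invariance and Lemma 1 give $q_{V_W}\mu_t=0$. By (3), $q_{V_W}\mathcal C\,\mathsf D(W)=0$. Now $\mathcal C^{-1}q_{V_W}\mathcal C$ equals $s$ plus terms of positive total order, so $sa_{\ell,k}=0$. The last assertion follows because $q_F$ is the derivative of $\mathcal Q$ at $F$. ∎

## 5. Only one obstruction survives

Call $\bar c$, $B$ and their antifields *nonminimal*. Give $A^*$ and $\varphi^*$ antifield number 1, and $c^*$ antifield number 2.

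On the minimal variables, $s=\delta+\gamma$, where $\delta$ lowers antifield number by one and $\gamma$ preserves it. Explicitly,
$$\gamma A=Dc,\qquad\gamma c=t-\tfrac12[c,c],\qquad\gamma u=\gamma v=\gamma t=0,$$
and $\gamma$ rotates matter fields and antifields by $c$. The *pure ghost number* counts $c$ once and $t$ twice.

**Lemma 3.** *Let $P$ be a $G$-invariant density in the minimal variables, with positive pure ghost number and $\gamma P=0$ pointwise. Then $P=\gamma P'$ for a $G$-invariant density $P'$. One can choose $P'$ with the same dimension, exponent, and degrees in $u$, $v$, matter fields and antifields.*

*Proof.* Write $\gamma=\gamma_0+\gamma_1$, where $\gamma_0A=dc$, $\gamma_0c=t$, and $\gamma_1$ raises by one the polynomial degree in fields, antifields and $t$. As in [BBH], use as generators the pairs
$$\big(\nabla_{(\mu_1}\cdots\nabla_{\mu_{j-1}}A_{\mu_j)},\ \nabla_{(\mu_1}\cdots\nabla_{\mu_j)}c\big)\quad(j\ge1),\qquad(c,t),$$
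together with independent components of the derivatives of $dA$, matter fields, antifields, $u$, $v$ and curvature. Commuting derivatives produces only curvature times lower derivatives, so this change of generators is triangular.

The operator $\gamma_0$ maps the first member of each pair to the second and kills the other generators. Every monomial of positive pure ghost number contains a member of a pair. The usual contracting homotopy therefore makes $\gamma_0$ acyclic in positive pure ghost number. It respects $G$, the Lorentz group and the listed gradings.

The lowest-degree part of $P$ is thus $\gamma_0P_1$ with $P_1$ invariant. Replace $P$ by the cocycle $P-\gamma P_1$ and repeat. The process ends, because the polynomial degree is bounded at fixed dimension, pure ghost number and degree in $v$. ∎

Let $F^\flat$ denote $F$ with $u$, $v$, $t$ and all fields and antifields except $A$ and $c$ set to zero.

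**Proposition 4.** *Let $\ell\ge1$, and let $a\in\mathcal B^1_{\ell,k}$ satisfy $sa=0$.*

*If $(\ell,k)\neq(1,0)$, then $a=sb$ with $b\in\mathcal B^0_{\ell,k}$.*

*If $(\ell,k)=(1,0)$, then $a=a'+sb$, where $a'$ contains only $A$ and $c$, $b\in\mathcal B^0_{1,0}$, and $b^\flat=0$.*

*Proof.* For a test function $f$, consider either the local shift $u\mapsto u+\tau f$, or a local rescaling by $e^{\tau f}$ of some of $u$, $v$, the matter fields and the antifields. Each of these commutes with $\gamma$.

The $\tau$-derivative of a local functional $F$ at $\tau=0$ is $\int f\,\mathcal EF$ for a unique density $\mathcal EF$. Hence $\gamma\mathcal EF=\mathcal E\gamma F$ pointwise. The class of $\mathcal EF$ is $NF$, where $N$ is the generator with $f=1$.

Suppose $\gamma F=0$ and $N$ is invertible on the components in question. Then $\mathcal EN^{-1}F$ is a pointwise cocycle representing $F$. So, by Lemma 3:

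> (∗) Such an $F$, if invariant and of positive pure ghost number, is $\gamma$-exact.

*Nonminimal terms.* Let $\kappa$ be the odd derivation with $\kappa B=\bar c$ and $\kappa\bar c^*=\pm B^*$, vanishing on the other variables. For the appropriate sign, $s\kappa+\kappa s$ counts nonminimal variables. Since $\kappa$ preserves $\mathcal B_{\ell,k}$, the part of $a$ containing such variables is exact. Subtract it.

*Antifield terms.* The component of $a$ of highest antifield number $j$ is $\gamma$-closed and has pure ghost number $j+1$. If $j>0$, apply (∗) to the rescaling of antifields, and subtract $s$ of the primitive. This lowers $j$. After finitely many steps, $a$ has no antifields and is $\gamma$-closed.

*The remaining terms.* There are three cases.

- If $k\ge1$, apply (∗) to the rescaling of $v$.
- If $\ell\ge2$, apply (∗) to the shift of $u$. By (4), $N=\partial_u$ is $2(\ell-1)$ plus a locally nilpotent operator, so it is invertible.
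- If $(\ell,k)=(1,0)$, then $a$ is polynomial in $u$. Apply (∗) to the joint rescaling of $u$ and the matter fields. This removes every term containing them. The rest contains only $A$ and $c$, since ghost number excludes $t$.

In the last case, each primitive used contains a nonminimal variable, an antifield, a matter field or $u$. So $b^\flat=0$. ∎

## 6. The one-loop obstruction

A functional of $A$ and $c$ of ghost number one is linear in $c$. Write it as $a(\epsilon;A)$, with $\epsilon$ a gauge parameter. Call it *harmless* if:

1. $a(\epsilon;0)=0$.
2. For every $X\in\mathfrak g$, function $\eta$ and one-form $\omega$, the parity-odd part of $a(X\eta;X\omega)$ quadratic in $\omega$ vanishes.

Here parity-odd means odd under reversal of the orientation.

**Lemma 5.** *A harmless cocycle $a\in\mathcal B^1_{1,0}$ equals $\gamma b$ for some $b\in\mathcal B^0_{1,0}$ containing only $A$.*

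*Proof.* We construct a one-form on the space of connections and show that it can be made flat. Let $\mathbf d$ be the exterior derivative on that space, and let $\mathcal L_\epsilon$ be the Lie derivative along $A\mapsto D\epsilon$.

*Step 1: the one-form.* Treat a tangent vector $\alpha$ as an adjoint matter field of dimension one. The density $\langle\alpha,\delta a/\delta A\rangle$ is $\gamma$-closed after integration. It is then closed pointwise, since $\alpha$ is arbitrary and undifferentiated. Lemma 3 gives a local $G$-invariant one-form $\Theta$ of dimension at most 4 with
$$\mathcal L_\epsilon\Theta=\mathbf d\,a(\epsilon). \tag{6}$$
We may subtract any gauge-invariant one-form from $\Theta$. The curvature $\Omega=\mathbf d\Theta$ is gauge invariant.

*Step 2: we can arrange $\Omega|_{A=0}=0$.* The $A$-independent part of $\Theta$ has a central coefficient, by $G$-invariance. It is therefore gauge invariant, and we subtract it.

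The natural operators on one-forms of dimension at most two are spanned by $\Box$, $\nabla\mathrm{div}$, $\mathrm{Ric}$, $R$ and $1$. So the part of $\Theta$ linear in $A$ is $\sum_jk^j_{pq}I_j(\alpha^p,A^q)$. Here the $k^j$ are invariant tensors, and $I_1,\dots,I_5$ are the symmetric forms
$$\int\langle d\alpha,d\beta\rangle,\quad\int\mathrm{div}\,\alpha\;\mathrm{div}\,\beta,\quad\int \mathrm{Ric}(\alpha,\beta),\quad\int R\langle\alpha,\beta\rangle,\quad\int\langle\alpha,\beta\rangle .$$
Subtracting the gauge-invariant form $\int k^1_{pq}\langle D\alpha^p,F_A^q\rangle$ removes $k^1$.

The equation $\gamma a=0$ contains the Wess–Zumino condition
$$\mathcal L_\epsilon a(\epsilon')-\mathcal L_{\epsilon'}a(\epsilon)=a([\epsilon,\epsilon']).$$
Its right side vanishes at $A=0$ by condition 1. By (6), $\sum_{j\ge2}k^j_{pq}I_j(d\epsilon'^p,d\epsilon^q)$ is then symmetric in $\epsilon$ and $\epsilon'$.

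The forms $I_2,\dots,I_5$ remain linearly independent on exact one-forms. Indeed, the fourth-order symbol detects $I_2$, and the second-order symbol on a generic metric then separates the rest. So every $k^j$ is symmetric, which gives $\Omega|_{A=0}=0$.

*Step 3: the form of $\Omega$.* Write $\Omega(\alpha,\beta)$ with $\alpha$ undifferentiated. Its density is pointwise gauge invariant, so it is a polynomial in gauge-covariant tensors [BBH]. By Step 2, each term contains $F_A$. The dimension bound leaves only
$$\Omega(\alpha,\beta)=\int h_{pqr}F_A^p\wedge\alpha^q\wedge\beta^r+\int h'_{pqr}F_A^{p\,\mu\nu}\alpha^q_\mu\beta^r_\nu ,$$
with $h$ and $h'$ symmetric in $q,r$. The two terms have opposite parity, so each is closed.

Evaluate $\mathbf d\Omega=0$ at $A=0$ on Minkowski space. Take Fourier modes with colours $X_i$, polarizations $e_i$ and momenta $p_1+p_2+p_3=0$. The second term gives
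$$\sum_{\rm cyc}h'(X_1,X_2,X_3)\big[(p_1\cdot e_2)(e_1\cdot e_3)-(p_1\cdot e_3)(e_1\cdot e_2)\big]=0 .$$
Choose spacelike unit vectors $e_1=e_2\perp e_3$, with $p_1=-p_3=e_3$ and $p_2=0$. This yields $h'=0$.

The first term gives
$$\Big(\sum_{\rm cyc}h(X_1,X_2,X_3)\,p_1\Big)\wedge e_1\wedge e_2\wedge e_3=0 .$$
So $h$ is cyclic, and hence totally symmetric.

*Step 4: $\Omega=0$.* Pull $\Theta$ back to connections $A=X\omega$, where it takes the form $\int J^\mu(\omega)\alpha_\mu$. Let $J_2$ be the parity-odd part of $J$ quadratic in $\omega$.

By (6) and condition 2, $J_2$ is invariant under $\omega\mapsto\omega+d\eta$. It is therefore quadratic in $d\omega$ and its derivatives, so it has dimension at least four unless it vanishes. But $J$ has dimension at most three. Hence $J_2=0$, which gives $h(X,X,X)=0$. By symmetry, $h=0$.

*Step 5: integration.* Now $\Theta=\mathbf db$ with $b(A)=\int_0^1\Theta_{\tau A}(A)\,d\tau$. This $b$ is local and $G$-invariant, has dimension at most 4, and has no linear term. By (6), $a(\epsilon)-\mathcal L_\epsilon b$ is independent of $A$. It vanishes at $A=0$, so $a=\gamma b$. ∎

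**Lemma 6.** *Under condition (a), the one-loop defect $a_{1,0}^\flat$, computed with $W_{1,0}=0$, is harmless.*

*Proof.* Set $u=v=t=0$. The interaction $V$ then consists of the cubic and quartic vertices of the minimally coupled theory. It does not contain $\bar c^*$, so by (A3) neither does its anomaly. The other shifts made by $\mathcal G$ vanish at $\bar c=0$. Thus $a_{1,0}^\flat$ is the coefficient of $\hbar$ in $\mathcal A(e_\otimes^V)^\flat$.

Split the fields into the compactly supported background $(A,c)=(X\omega,X\eta)$ and a fluctuation. By (A3), the anomaly at this background equals the anomaly of the shifted interaction at zero fluctuation. Vertices of degree at most one in the fluctuation drop out. By (A2), vertices of degrees $n_i\ge2$ contribute at order $\hbar$ only if $\sum(n_i-2)=0$. So only the quadratic part $H$ contributes.

By invariance of the inner product, $H$ depends on $X$ only through
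$$\xi=(\mathrm{ad}X,\rho_s(X),\rho_f(X))\in\mathrm{Lie}(K).$$
The same formula defines $H$ for every $\xi\in\mathrm{Lie}(K)$, equivariantly under $K$. Each factor $\omega$ or $\eta$ comes with exactly one factor $\xi$. Hence the part of the anomaly of degree $j$ in $(\omega,\eta)$ is a $K$-invariant polynomial of degree $j$ in $\xi$.

Such polynomials are generated by traces of powers of the three blocks. Odd traces of the two real antisymmetric blocks vanish. So for $j=1$ and $j=3$, every term contains $\mathrm{tr}\,\rho_f(X)$ or $\mathrm{tr}\,\rho_f(X)^3$. These vanish by (a), which gives conditions 1 and 2. ∎

## 7. Proof of the theorem

Let $b$ be a local functional without $v$, of ghost number zero and dimension at most 4. The matter field equations vanish at zero matter fields, so
$$(sb)^\flat=\gamma b^\flat+\int\langle D^\nu (F_A)_{\nu\mu},Y^\mu\rangle,\qquad Y=\pm(\delta b/\delta A^*)^\flat . \tag{7}$$
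The vector $Y$ has dimension at most one, so it cannot involve the volume tensor. The last term of (7) is therefore parity even. It also vanishes at $A=0$, so it is harmless.

Start with $W_{\ell,k}=0$ for all $\ell\ge1$. By Lemma 2 and Proposition 4, $a_{1,0}=a'+sb$ with $b^\flat=0$. By (7), the cocycle $a'$ differs from $a_{1,0}^\flat$ by a harmless functional.

- Assume (a). Then $a'$ is harmless by Lemma 6, and exact by Lemma 5.
- Assume (b), with counterterm $V_{1,0}$. Put $b_1=-\mathcal G^{-1}V_{1,0}$, so that $a_{1,0}^\flat=(sb_1)^\flat$. By (7), the cocycle $a'-\gamma b_1^\flat$ is harmless. So $a'$ is again exact by Lemma 5.

In either case, a choice of $W_{1,0}\in\mathcal B^0_{1,0}$ removes the defect at total order one.

Suppose the defect vanishes below total order $n\ge2$. By Lemma 2, its components of order $n$ are closed. By Proposition 4, they are exact. Subtracting their primitives from $W$ removes them and changes only higher orders. Induction gives $\mathsf D(W)=0$.

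Finally, set $u=0$ and $t=0$, and take $v$ constant. Then $\mu_t=0$, the interaction $V_W$ has the form required in Section 2.4, and $\mathcal Q(V_W)=0$. Thus each of (a) and (b) implies (c). Trivially, (c) implies (b). ∎

## 8. The algebra of observables

The following consequence uses the construction of [F].

**Corollary.** *Assume (a). For every relatively compact open set $U$, the algebra generated by the interacting time-ordered products supported in $U$ carries an odd derivation $\hat s$ with $\hat s^2=0$. On interacting fields it acts by $(S,\cdot)+O(\hbar)$.*

*Proof.* Cut off the solution $V$ by a function $\chi$ as in Lemma 1, obtaining $V_\chi$. Then $Q=\mathcal Q(V_\chi)$ is inert near $J^+(\bar U)\cap J^-(\bar U)$, and by ghost number it has no constant term. So $Q=Q_++Q_-$, with $Q_\pm$ supported outside $J^\mp(\bar U)$.

Put $Y=T(e_\otimes^{iV_\chi/\hbar})$. The algebra is generated by the Taylor coefficients of
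$$\mathcal S(F)=Y^{-1}\star T(e_\otimes^{i(V_\chi+F)/\hbar}),\qquad\operatorname{supp}F\subset U .$$
Define
$$\hat s=s_0+\tfrac i\hbar\big[Y^{-1}\star T_{V_\chi}(Q_-),\,\cdot\,\big]_\star .$$
By (2) and causal factorization, $\hat s\,\mathcal S(F)$ is the derivative of $\mathcal S$ along the odd vector field $\mathcal Q'(F)=\mathcal Q(V_\chi+F)-Q$. The functional $\mathcal Q'(F)$ is supported in $U$, and its linear term is $(S,F)+O(\hbar)$.

By (3), and since $Q$ and $F$ have disjoint supports,
$$q_{V_\chi+F}\mathcal Q'(F)=-q_{V_\chi+F}Q=-q_{V_\chi}Q=0 .$$
So this vector field squares to zero. The derivation $\hat s^2$ therefore vanishes on the generators, and hence on the algebra. ∎

The cohomology of $\hat s$ at ghost number zero is the algebra of gauge-invariant observables in $U$.

**Scope.** All statements concern formal power series, with masses included in the interaction. I do not address positivity of states or global anomalies. The necessity of (a) is the classical one-loop result, which I neither use nor reprove.

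## References

- [AB] S. Adler, W. Bardeen, Phys. Rev. 182 (1969) 1517.
- [An] D. Anselmi, Phys. Rev. D 91 (2015) 105016.
- [BBBC] G. Bandelloni, C. Becchi, A. Blasi, R. Collina, Commun. Math. Phys. 72 (1980) 239.
- [BBH] G. Barnich, F. Brandt, M. Henneaux, Phys. Rep. 338 (2000) 439.
- [BCQZ] F. Bonechi, A. Cattaneo, J. Qiu, M. Zabzine, *Equivariant Batalin–Vilkovisky formalism*, J. Geom. Phys. 154 (2020).
- [BDFR] R. Brunetti, M. Dütsch, K. Fredenhagen, K. Rejzner, Ann. Henri Poincaré 24 (2023) 469.
- [BS] C. Bär, A. Strohmaier, Commun. Math. Phys. 347 (2016) 703.
- [BZ] W. Bardeen, B. Zumino, Nucl. Phys. B 244 (1984) 421.
- [DF] M. Dütsch, K. Fredenhagen, Commun. Math. Phys. 203 (1999) 71.
- [F] M. Fröb, Commun. Math. Phys. 372 (2019) 281.
- [FR] K. Fredenhagen, K. Rejzner, Commun. Math. Phys. 317 (2013) 697.
- [GMP] A. Giuliani, V. Mastropietro, M. Porta, Commun. Math. Phys. 384 (2021) 997.
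- [H] S. Hollands, Rev. Math. Phys. 20 (2008) 1033.
- [HW] S. Hollands, R. Wald, Commun. Math. Phys. 223 (2001) 289 and 231 (2002) 309; Rev. Math. Phys. 17 (2005) 227.
- [K] E. Kraus, *Anomalies in quantum field theory: properties and characterization* (2002).
- [L] M. Lüscher, JHEP 06 (2000) 028.
- [PS] O. Piguet, S. Sorella, *Algebraic Renormalization*, Springer, 1995.
- [TZ] M. Taslimi Tehrani, J. Zahn, *Background independence in gauge theories* (the source paper).
- [Z1] J. Zahn, Rev. Math. Phys. 26 (2014) 1330012.
- [Z2] J. Zahn, *Locally covariant chiral fermions and anomalies*, Nucl. Phys. B 890, 1.
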